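\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}\newcommand{\M}{\mathbb M}\newcommand{\B}{\mathbb B}
\newcommand{\I}{\mathbb I}\newcommand{\Y}{\mathbb Y}
\newcommand{\dom}{\mathscr O}\newcommand{\Ex}{\mathscr E}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\av}{\operatorname{av}}
\newcommand{\emb}{\hookrightarrow}\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Boundary value problems in weighted spaces]{Parabolic Boundary Value Problems in Weighted Function Spaces: the Full Parameter Range}
\author{Claude}
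\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weighted maximal $L_q$-regularity for parabolic systems of order $2m$ with inhomogeneous boundary conditions of Lopatinskii-Shapiro type in power-weighted Sobolev, Besov and Triebel-Lizorkin spaces. In the Sobolev case the weight need not be in the Muckenhoupt class $A_p$, and there are no exceptional exponents. In the Besov case the microscopic parameter is any number in $[1,\infty)$. In all cases the critical temporal weights are included, by means of an explicit integral compatibility condition. We show that the range of smoothness and weight is optimal, and we obtain a bounded $H^\infty$-calculus on the weighted Sobolev spaces. This answers two questions of Hummel and Lindemulder.
\end{abstract}
\maketitle

\section{Introduction}

The power weights $v_\mu(t)=|t|^\mu$ and $w_\gamma(x)=\operatorname{dist}(x,\partial\dom)^\gamma$ make room for rough initial and boundary data in parabolic problems
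\begin{equation}\label{P}
\begin{aligned}
\partial_tu+\cA(x,D,t)u&=f&&\text{on }\dom\times J,\\
\cB_j(x,D,t)u&=g_j&&\text{on }\partial\dom\times J,\quad j=1,\dots,m,\\
u(0)&=u_0&&\text{on }\dom.
\end{aligned}
\end{equation}
Here $J=(0,T)$ is bounded, $\cA$ has order $2m$, $\cB_j$ has order $m_j<2m$, and the coefficients are operators on a Banach space $X$. We assume parameter-ellipticity and the Lopatinskii-Shapiro condition. Let $\E$ be a space of smoothness $s$ over $L_p(\dom,w_\gamma;X)$ and let $\E^{2m}$ be its counterpart of smoothness $s+2m$. The \emph{maximal $L_{q,\mu}$-$\E$-regularity problem} is to describe exactly the data for which \eqref{P} has a unique solution in
\[
W^1_q(J,v_\mu;\E)\cap L_q(J,v_\mu;\E^{2m}).
\]

For $\E=L_p$ this was done by Denk, Hieber and Pr\"uss \cite{DHP07}, and for $\E=L_p(w_\gamma)$ with $\gamma\in(-1,p-1)$ by Lindemulder \cite{Li}. Our starting point is the main theorem of Hummel and Lindemulder \cite[Theorem 5.3]{HL}. Put $m^*=\max_jm_j$, $m_*=\min_jm_j$ and
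\[
\sigma=s-\frac{1+\gamma}p,\qquad \kappa_j=\frac{\sigma+2m-m_j}{2m},\qquad \nu=\frac{1+\mu}q .
\]
For UMD spaces $X$, under the assumption
\begin{equation}\label{range}
m^*-2m<\sigma<m_*,
\end{equation}
that theorem treats the Triebel-Lizorkin spaces $F^s_{p,r,\gamma}$, the Besov spaces $B^s_{p,q,\gamma}$, and the Bessel potential spaces with $\gamma<p-1$. It leaves three gaps.

The first concerns $L_{p,\gamma}=L_p(w_\gamma)$ and the Sobolev spaces $W^s_{p,\gamma}$ with $\gamma\ge p-1$. The introduction of \cite{HL} asks for maximal regularity and a bounded $H^\infty$-calculus on these $L_{p,\gamma}$ for general systems. Such results are known for particular operators: the Dirichlet and Neumann Laplacian \cite{LV,LLRV,Ro,DR1}, a damped plate equation \cite{DR2}, and see \cite{He} for the Stokes operator. The corresponding boundary trace spaces were determined by Denk and Roodenburg \cite{DR1}. In \cite{LV,LLRV,Ro,DR1,DR2} the exponents $\gamma=p-1,2p-1,\dots$ are excluded. The second gap is that in the Besov case the microscopic parameter must equal the temporal exponent $q$. The space of boundary data for $B^s_{p,r,\gamma}$ with $r\ne q$ is left open in \cite[Remark 5.5]{HL}. The third is the assumption $\kappa_j\ne\nu$, which is also made in \cite{DHP07,Li,DR1}.

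Our main result, Theorem \ref{main}, closes all three gaps. It gives maximal regularity for
\[
\E\in\{W^s_{p,\gamma},\,B^s_{p,r,\gamma},\,F^s_{p,r,\gamma}\},\qquad \gamma>-1,\quad 1\le r<\infty,\quad -1<\mu<q-1,
\]
with \eqref{range} as the only further condition on the parameters. The UMD property is needed only in the Sobolev case. For $\E=L_{p,\gamma}$ the result covers the whole interval
\[
-1<\gamma<(2m-m^*)p-1.
\]
Theorem \ref{sharp} shows that \eqref{range} is necessary for every constant coefficient system on the half-space, and Theorem \ref{Hinf} gives the $H^\infty$-calculus.

To illustrate, take the heat equation with Dirichlet datum $g$, so that $\kappa=1+\sigma/2$. For $\E=B^s_{p,r,\gamma}$ the optimal space for $g$ is
\[
F^\kappa_{q,r}(J,v_\mu;L_p(\partial\dom))\cap L_q(J,v_\mu;B^{2\kappa}_{p,r}(\partial\dom)).
\]
If $\kappa=\nu$, then in general neither $g(0)$ nor $u_0|_{\partial\dom}$ exists, and the compatibility condition is
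\[
\int_0^{T_0}\|g(t)-\av_{\sqrt t}u_0\|_{L_p(\partial\dom)}^q\frac{dt}t<\infty .
\]
Here $\av_\eps$ is the mean over the inner normal segment of length $\eps$. Nonlocal conditions of this kind are classical for $p=q$ without weights; see \cite{LM,Gr}.

Some limitations should be stated. We take $\partial\dom$ smooth and use H\"older conditions on the coefficients. Rougher boundaries are allowed in \cite{HL,DR1}, and \cite{HL} has weaker conditions on the lower order and boundary coefficients. Bessel potential spaces are covered only when they coincide with one of our spaces, for instance when $X$ is a Hilbert space and $\gamma<p-1$. Our optimality result does not cover $B^s_{p,1,\gamma}$.

As in \cite{HL}, the half-space problem is split into a whole-space problem and a Poisson operator. For the first part we combine a higher order reflection having vanishing moments with Stein's commutator argument for power weights \cite{St}. For the second we work with dyadic boundary layers and one-sided local means in the spirit of Rychkov \cite{Ry}. This treats all three scales at once.

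\subsection*{Outline}
\begin{itemize}
\item Section \ref{S2}: preliminaries.
\item Section \ref{S3}: embedding and trace results.
\item Section \ref{S4}: Poisson operators and model problems.
\item Section \ref{S5}: maximal regularity and its optimality.
\item Section \ref{S6}: the $H^\infty$-calculus.
\item Appendix \ref{App}: localization.
\end{itemize}

\subsection*{Notation and convention}
We write $\N=\{0,1,\dots\}$, $D=-i\partial$, $\Sigma_\phi=\{z\neq0:|\arg z|<\phi\}$ and $x=(x_1,x')\in\R^n_+=(0,\infty)\times\R^{n-1}$. Throughout, $p,q\in(1,\infty)$, $\gamma>-1$ and $v\in A_q(\R)$. The domain $\dom$ is $\R^n_+$ or has a compact $C^\infty$-boundary. Functions are $X$-valued unless they are evidently scalar, and $X$ is dropped from the notation. The norm of $L_p(\partial\dom)$ or $L_p(\R^{n-1})$ is $\|\cdot\|_p$. A linear operator is \emph{causal} if, for every $a$, it preserves the property of vanishing for $t<a$. Numbers in \cite{HL} refer to the arXiv version.

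\section{Preliminaries}\label{S2}

\subsection{Maximal functions}
Let $M_t$ and $M_{x'}$ be the Hardy-Littlewood maximal operators in $t$ and $x'$. By the weighted Fefferman-Stein inequality, $M_t$ is bounded on $L_q(\R,v;L_p(S;\ell_r))$ for $1<r\le\infty$ and $\sigma$-finite $S$. Let $\Phi_k\geq0$ be even kernels, decreasing on $\R_+$, with bounded integrals. Convolution with $\Phi_k$ is dominated by $M_t$, so duality gives
\begin{equation}\label{FS}
\|(\Phi_k*h_k)_k\|_{L_q(\R,v;L_p(S;\ell_r))}\lesssim\|(h_k)_k\|_{L_q(\R,v;L_p(S;\ell_r))},\qquad1\le r<\infty .
\end{equation}
Unless stated otherwise, $\Phi_k(t)=2^{2mk}(1+2^{2mk}|t|)^{-2}$.

\subsection{Function spaces}
The space $W^k_{p,\gamma}$ consists of the distributions on $\dom$ whose derivatives of order at most $k$ lie in $L_{p,\gamma}=L_p(\dom,w_\gamma)$. The spaces $B^s_{p,r,\gamma}$ and $F^s_{p,r,\gamma}$ are the restrictions to $\dom$ of $B^s_{p,r}(\R^n,w_\gamma)$ and $F^s_{p,r}(\R^n,w_\gamma)$. These are defined by Littlewood-Paley operators $(S_i)_{i\in\N}$. We consider three cases.
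\begin{itemize}
\item[(W)] $\E^l=W^{s+l}_{p,\gamma}$ with $s\in\N$ and $X$ a UMD space. Put $\rho=p$.
\item[(B)] $\E^l=B^{s+l}_{p,r,\gamma}$ with $s\in\R$ and $1\le r<\infty$. Put $\rho=r$.
\item[(F)] $\E^l=F^{s+l}_{p,r,\gamma}$ with $s\in\R$ and $1\le r<\infty$. Put $\rho=p$.
\end{itemize}
We write $\E=\E^0$. The following facts are known; see \cite[Section 2.4 and Appendices B, C]{HL}, \cite{MV12} and \cite[Section 3]{LV}.

\begin{itemize}
\item[(F1)] $B^s_{p,1,\gamma}\emb F^s_{p,r,\gamma}\emb B^s_{p,\infty,\gamma}$ and $B^k_{p,1,\gamma}\emb W^k_{p,\gamma}$. Real interpolation $(\cdot,\cdot)_{\theta,r}$ between $B$- or $F$-spaces with different $s$ and the same $p,\gamma$ gives $B^{(1-\theta)s_0+\theta s_1}_{p,r,\gamma}$. Rychkov's extension operator is bounded on all $B$- and $F$-spaces with $A_\infty$-weights.
\item[(F2)] If $\gamma_0>\gamma_1>-1$ and $s_0-s_1=(\gamma_0-\gamma_1)/p$, then $F^{s_0}_{p,r_0,\gamma_0}\emb F^{s_1}_{p,r_1,\gamma_1}$ for all $r_0,r_1$. By interpolation, $B^{s_0}_{p,r,\gamma_0}\emb B^{s_1}_{p,r,\gamma_1}$.
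\item[(F3)] For $w\in A_\infty$ and $M$ large, $f_i^*(x)=\sup_y(1+2^i|y|)^{-M}\|S_if(x-y)\|$ satisfies $\|f_i^*\|_{L_p(w)}\lesssim\|S_if\|_{L_p(w)}$. It may replace $S_if$ in the $B$- and $F$-norms.
\item[(F4)] In cases (B) and (F), let $a\in BUC^\varsigma$ with $\varsigma>\max\{s,(\frac{1+\gamma}p-1)_+-s\}$. Then, for some $\eps>0$,
\[
\|af\|_\E\le C\|a\|_\infty\|f\|_\E+C\|a\|_{BUC^\varsigma}\|f\|_{\E^{-\eps}} .
\]
The same holds on $\R^n$ \cite[Lemma B.1]{HL}. In case (W) it holds for $a\in W^s_\infty$ with $\eps=1$ by the Leibniz rule; the last term is absent if $s=0$.
\item[(F5)] The spaces $\E^l$ can be localized by smooth cut-offs and smooth changes of coordinates, and $C_c^\infty(\overline\dom)$ is dense in them.
\end{itemize}

\subsection{Spaces on the time line}
Put $\D=L_q(\R,v;\E)$ and $\M=W^1_q(\R,v;\E)\cap L_q(\R,v;\E^{2m})$. Mollification in $t$ and (F5) show that $C_c^\infty(\R\times\overline\dom)$ is dense in both. Put $\B^0=L_q(\R,v;L_p(\partial\dom))$ and, for $0<\theta<2m$,
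\[
\B^\theta=F^{\theta/2m}_{q,\rho}(\R,v;L_p(\partial\dom))\cap L_q(\R,v;B^\theta_{p,\rho}(\partial\dom)).
\]
By \cite[Proposition 2.3]{MV14}, the first factor has the equivalent norm
\begin{equation}\label{diff}
\|g\|_{\B^0}+\|(2^{k\theta}d_kg)_{k\in\N}\|_{L_q(v;\ell_\rho)},\quad d_kg(t)=2^{2mk}\!\int_{|h|\le2^{-2mk}}\!\|g(t+h)-g(t)\|_p\,dh .
\end{equation}
For $\eta\ge1$ we use the norms
\[
\|u\|_{\M,\eta}=\|u\|_\M+\eta\|u\|_\D,\qquad\|g\|_{\theta,\eta}=\|g\|_{\B^\theta}+\eta^{\theta/2m}\|g\|_{\B^0}.
\]
\emph{Uniformly} means with respect to these norms and independently of $\eta$. Let $k_\eta\in\N$ satisfy $2^{2mk_\eta}\le\eta<2^{2m(k_\eta+1)}$. The interpolation inequality gives
\begin{equation}\label{gain}
\|g\|_{\theta',\eta}\lesssim\eta^{-(\theta-\theta')/2m}\|g\|_{\theta,\eta},\qquad0<\theta'<\theta .
\end{equation}

\subsection{Differential boundary value systems}
Let $\cA=\sum_{|\alpha|\le2m}a_\alpha D^\alpha$ and $\cB_j=\sum_{|\beta|\le m_j}b_{j,\beta}\tr D^\beta$, with coefficients in $\mathcal L(X)$. Freeze the principal parts at a point and call them $A(D)$ and $\tr B_j(D)$. At a boundary point, rotate coordinates so that $x_1$ is the inner normal direction. Fix $\phi\in(0,\pi/2)$.
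\begin{itemize}
\item[(E)] The spectrum of $A(\xi)$ lies in $\Sigma_\phi$ for $|\xi|=1$.
\item[(LS)] For $(\xi',\lambda)\in(\R^{n-1}\times\overline\Sigma_{\pi-\phi})\setminus\{0\}$ and $h\in X^m$, the problem
\[
(\lambda+A(D_1,\xi'))y=0\ \text{ on }\R_+,\qquad B_j(D_1,\xi')y(0)=h_j\quad(j=1,\dots,m)
\]
has exactly one solution with $y(x_1)\to0$ as $x_1\to\infty$.
\end{itemize}
A \emph{model system} is a homogeneous constant coefficient system on $\R^n_+$ satisfying (E) and (LS). We put $\theta_j=2m\kappa_j=\sigma+2m-m_j$. Thus \eqref{range} says that $0<\theta_j<2m$ for all $j$.

\section{Embedding and Trace Results}\label{S3}

\subsection{Reflection beyond the Muckenhoupt range}
Fix a large $N$ with $\gamma<(N+1)p-1$. Let $c_1,\dots,c_{2N+1}$ solve the Vandermonde system $\sum_lc_l(-l)^k=1$, $|k|\le N$. For $0\le i\le N$ put
\[
\Ex_if(x)=f(x)\quad(x_1>0),\qquad \Ex_if(x)=\sum_lc_l(-l)^if(-lx_1,x')\quad(x_1<0).
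\]
For $f\in C_c^\infty(\overline{\R^n_+})$ we have $\Ex_0f\in C^N$ and $D^\alpha\Ex_0f=\Ex_{\alpha_1}D^\alpha f$ for $|\alpha|\le N$.

\begin{lemma}\label{key}
Let $T$ be convolution with a bounded kernel $K\in L_1(\R^{1+n};\mathcal L(X))$ that is smooth in $x$. Suppose that $T$ has norm at most $1$ on $L_q(\R,v;L_p(\R^n))$ and that
\[
\|\partial_1^kK(t,x)\|\le(|t|^{1/2m}+|x|)^{-n-2m-k},\qquad k\in\{0,N\}.
\]
Then, with a constant independent of $K$,
\[
\|T\Ex_if\|_{L_q(v;L_p(\R^n,w_\gamma))}\lesssim\|f\|_{L_q(v;L_{p,\gamma})},\qquad f\in C_c^\infty(\R\times\overline{\R^n_+}).
\]
The same holds without the time variable if $\|\partial_1^kK(x)\|\le|x|^{-n-k}$.
\end{lemma}

\begin{proof}
Put $a=\gamma/p$ and $F=x_1^af$. The norm of $T(|x_1|^a\Ex_if)$ in $L_q(v;L_p(\R^n))$ is controlled by that of $F$. So it suffices to estimate $G=|x_1|^aT\Ex_if-T(|x_1|^a\Ex_if)$ in this space. Let $e_0=b_0=1$, and let $e_l=c_l(-l)^i/l$, $b_l=-1/l$ for $l\ge1$. A change of variables gives
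\[
G(t,x)=\int_\R\int_{\R^n_+}\sum_le_l\Big(\frac{|x_1|^a}{y_1^a}-|b_l|^a\Big)K(t-t',x_1-b_ly_1,x'-y')F(t',y)\,dy\,dt' .
\]
The choice of the $c_l$ gives
\begin{equation}\label{mom}
\sum_le_lb_l^k=1-\sum_{l\ge1}c_l(-l)^{i-k-1}=0,\qquad0\le k<N .
\end{equation}
For $d>0$, the function $(|t|^{1/2m}+|x'|+d)^{-n-2m-k}$ is at most a constant times
\[
d^{-1-k}\cdot d^{-2m}(1+|t|^{1/2m}/d)^{-2m-\frac12}\cdot d^{1-n}(1+|x'|/d)^{-n+\frac12}.
\]
Hence convolution with it in $(t,x')$ is dominated by $d^{-1-k}M_tM_{x'}$.

Put $z=y_1/|x_1|$. If $z\le\frac12$, then $|x_1-b_ly_1|\ge|x_1|/2$. By \eqref{mom} and Taylor's formula, $\sum_le_lK(\cdot,x_1-b_ly_1,\cdot)$ is bounded by $Cy_1^N$ times the above function with $d=|x_1|$ and $k=N$. If $z>\frac12$, then
\[
\big||x_1|^ay_1^{-a}-|b_l|^a\big|\,|x_1-b_ly_1|^{-1}\lesssim(1+z^{-a})/y_1 .
\]
This is clear if $|x_1-b_ly_1|\ge|b_l|y_1/2$, and follows from the mean value theorem otherwise. With $F^*=M_tM_{x'}\|F\|$ we obtain
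\[
\|G(t,x)\|\lesssim\int_0^\infty h(z)F^*(t,z|x_1|,x')\,dz,\qquad
h(z)=\begin{cases}1+z^{N-a},&z\le\frac12,\\(1+z^{-a})/z,&z>\frac12.\end{cases}
\]
The integral $\int_0^\infty h(z)z^{-1/p}dz$ is finite because $-1<\gamma<(N+1)p-1$. Minkowski's inequality and the boundedness of $M_tM_{x'}$ finish the proof. Without the time variable, omit $M_t$.
\end{proof}

\begin{corollary}\label{sand}
Let $k\in\N$ and $\gamma>-1$.
\begin{itemize}
\item[(a)] $W^k_{p,\gamma}\emb B^k_{p,\infty,\gamma}$ for every Banach space $X$.
\item[(b)] If $X$ is UMD, $\dom$ is bounded and $0<\eps<1+\gamma$, then $W^k_{p,\gamma}\emb(W^k_{p,\gamma-\eps},W^k_{p,\gamma+\eps})_{1/2,p}$.
\end{itemize}
\end{corollary}

\begin{proof}
By (F5) it suffices to work on $\R^n_+$ with $f\in C_c^\infty(\overline{\R^n_+})$.

(a) For $i\ge1$ write $S_i=2^{-ik}\sum_{|\alpha|=k}S_{i,\alpha}D^\alpha$, where $S_{i,\alpha}$ has kernel $2^{in}\varphi_\alpha(2^i\cdot)$ with $\varphi_\alpha$ Schwartz. Apply Lemma \ref{key} to $S_0$ and the $S_{i,\alpha}$. This gives $\sup_i2^{ik}\|S_i\Ex_0f\|_{L_p(w_\gamma)}\lesssim\|f\|_{W^k_{p,\gamma}}$.

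(b) Write $(1-\Delta)^k=\sum_{|\alpha|\le k}C_\alpha D^{2\alpha}$ and $T_\alpha g=(D^\alpha(1-\Delta)^{-k}\Ex_{\alpha_1}g)|_{\R^n_+}$. Then $f=\sum_\alpha C_\alpha T_\alpha D^\alpha f$. For $|\alpha|,|\beta|\le k$, the operators $D^{\alpha+\beta}(1-\Delta)^{-k}e^{\delta\Delta}$ are Mikhlin multipliers, uniformly in $\delta\in(0,1)$. They satisfy the hypotheses of Lemma \ref{key} up to a fixed constant. Letting $\delta\to0$ shows that $T_\alpha\colon L_{p,\gamma\pm\eps}\to W^k_{p,\gamma\pm\eps}$ is bounded. Now use $L_{p,\gamma}=(L_{p,\gamma-\eps},L_{p,\gamma+\eps})_{1/2,p}$.
\end{proof}

Thus $B^{s+l}_{p,1,\gamma}\emb\E^l\emb B^{s+l}_{p,\infty,\gamma}$ in all three cases. By (F1), for $0<\nu<1$ and $0\le l\le2m$,
\begin{equation}\label{interp}
(\E,\E^{2m})_{1-\nu,q}=B^{s+2m(1-\nu)}_{p,q,\gamma},\qquad\|u\|_{\E^l}\lesssim\|u\|_\E^{1-l/2m}\|u\|_{\E^{2m}}^{l/2m}.
\end{equation}

\subsection{Boundary layers}
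In this subsection and the next, $\dom=\R^n_+$. For $\psi\in C_c^\infty(\R^n_+)$ and $k\in\N$ put
\[
\Lambda_k^\psi f(x')=\int2^{kn}\psi(2^ky)f(y_1,x'+y')\,dy .
\]

\begin{lemma}\label{layer}
Let $l\in\N$.
\begin{itemize}
\item[(a)] If $\tau\le\sigma+l$ and $\int y^\alpha\psi\,dy=0$ for all $|\alpha|\le\tau$, then
\[
\|(2^{k\tau}\|\Lambda_k^\psi f\|_p)_k\|_{\ell_\rho}\lesssim\|f\|_{\E^l}.
\]
\item[(b)] There is $M$ with the following property. If $c>0$ and $u_k\in C^\infty(\overline{\R^n_+})$ satisfy $\|D^\alpha u_k(x_1,\cdot)\|_p\le a_k2^{k|\alpha|}e^{-c2^kx_1}$ for $|\alpha|\le M$, then
\[
\Big\|\sum_ku_k\Big\|_{\E^l}\lesssim_c\|(2^{k(\sigma+l)}a_k)_k\|_{\ell_\rho}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $s$ by $s+l$, we may assume $l=0$.

(a) If $\tau\ge0$, put $L=\lfloor\tau\rfloor+1$. The moment conditions allow us to write $\psi=\sum_{|\alpha|=L}\partial^\alpha\psi_\alpha$ with $\psi_\alpha\in C_c^\infty(\R^n_+)$. In case (W) we have $L\le s$, because $\tau<s$. Moving the derivatives onto $f$ reduces the claim to the case $\tau<0$.

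Let $\psi$ be supported in $\{y_1\in I\}$, where $I\subset(0,C)$ is a compact interval. By H\"older's inequality, for every $\gamma'$,
\begin{equation}\label{hol}
\|\Lambda_k^\psi f\|_p\lesssim2^{k(1+\gamma')/p}\|f\|_{L_p(2^{-k}I\times\R^{n-1},w_{\gamma'})}.
\end{equation}
In case (W) take $\gamma'=-\tau p-1$. Then $\gamma'>-1$ and $\gamma'\ge\gamma-sp$. Hardy's inequality, applied $s$ times, gives $W^s_{p,\gamma}\emb L_p((0,C)\times\R^{n-1},w_{\gamma'})$. The intervals $2^{-k}I$ have bounded overlap, so the claim follows.

In cases (B) and (F), first lower $s$ so that $\sigma=\tau$. By (F2), $\E\emb B^{s'}_{p,\rho,\gamma'}$ with $s'-(1+\gamma')/p=\tau$. We choose $\gamma'$ so close to $-1$ that $s'<0$. Extend $f$ to $\R^n$ and put $c_i=2^{is'}\|S_if\|_{L_p(w_{\gamma'})}$. By \eqref{hol},
\[
2^{k\tau}\|\Lambda_k^\psi S_if\|_p\lesssim2^{(k-i)s'}c_i .
\]
For $i>k$ write $S_if=\Delta^L(\Delta^{-L}S_if)$ and move $\Delta^L$ onto $\psi$. By (F3) this gains a factor $2^{-2L(i-k)}$, with $L$ arbitrary. Young's inequality for sequences gives the claim.

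(b) In case (W) put $\delta=(1+\gamma)/p>0$. For $|\alpha|\le s$,
\[
x_1^\delta\sum_k\|D^\alpha u_k(x_1,\cdot)\|_p\le\sum_k2^{k\sigma}a_k\,(2^kx_1)^\delta e^{-c2^kx_1}.
\]
The norm of the right side in $L_p(dx_1/x_1)$ is at most $C\|(2^{k\sigma}a_k)\|_{\ell_p}$.

In the other cases, (F2) gives $B^{s'}_{p,\rho,\gamma'}\emb\E$ for some $s'>0$ and $\gamma'>\gamma$ with $s'-(1+\gamma')/p=\sigma$. For an integer $M>s'$,
\[
\|u_k\|_{L_{p,\gamma'}}+2^{-kM}\|u_k\|_{W^M_{p,\gamma'}}\lesssim2^{-k(1+\gamma')/p}a_k .
\]
By Corollary \ref{sand}(a) and (F1), $(L_{p,\gamma'},W^M_{p,\gamma'})_{s'/M,\rho}=B^{s'}_{p,\rho,\gamma'}$. The $J$-method of real interpolation gives the claim.
\end{proof}

\subsection{Boundary traces}
Let $\varphi$ denote a radial $C_c^\infty$-function equal to $1$ near $0$. Put $P_k=\varphi(2^{-2mk}D_t)$ and $Q_k=\varphi(2^{-k}D_{x'})$, and
\[
\Pi_{k_\eta}=P_{k_\eta}Q_{k_\eta},\qquad\Pi_k=P_kQ_k-P_{k-1}Q_{k-1}\quad(k>k_\eta).
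\]

\begin{lemma}\label{dec}
Let $0<\theta<2m$. The following hold uniformly.
\begin{itemize}
\item[(a)] $\|(2^{k\theta}\|\Pi_kg\|_p)_{k\ge k_\eta}\|_{L_q(v;\ell_\rho)}\lesssim\|g\|_{\theta,\eta}$.
\item[(b)] Let $g=\sum_{k\ge k_\eta}g_k$ with
\[
\|g_k(t)\|_p+2^{-2mk}\big(\|\partial_tg_k(t)\|_p+\|g_k(t)\|_{W^{2m}_p}\big)\le2^{-k\theta}c_k(t).
\]
Then $\|g\|_{\theta,\eta}\lesssim\|(c_k)\|_{L_q(v;\ell_\rho)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first term is bounded by $C\eta^{\theta/2m}\|g\|_{\B^0}$. For $k>k_\eta$ we have $\Pi_k=(P_k-P_{k-1})Q_k+P_{k-1}(Q_k-Q_{k-1})$, so
\[
\|\Pi_kg\|_p\lesssim\|(P_k-P_{k-1})g\|_p+\Phi_k*\|(Q_k-Q_{k-1})g\|_p .
\]
Use \eqref{FS} and the Littlewood-Paley norms of the two factors of $\B^\theta$.

(b) For fixed $t$, both $\eta^{\theta/2m}\|g(t)\|_p$ and $\|g(t)\|_{B^\theta_{p,\rho}}$ are at most $C\|(c_k(t))\|_{\ell_\rho}$, the latter by the $J$-method. Moreover,
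\[
d_ig_k\lesssim\|g_k\|_p+\Phi_i*\|g_k\|_p,\qquad d_ig_k\lesssim2^{-2mi}\Phi_i*\|\partial_tg_k\|_p .
\]
Use the first bound for $k\ge i$ and the second for $k<i$. This gives $2^{i\theta}d_ig\lesssim\tilde c_i+\Phi_i*\tilde c_i$, where $\tilde c_i=\sum_k2^{-\eps|i-k|}c_k$ and $\eps=\min\{\theta,2m-\theta\}$. Conclude by \eqref{FS} and \eqref{diff}.
\end{proof}

Fix $\psi\in C_c^\infty(\R^n_+)$ with integral $1$ and vanishing moments of orders $1,\dots,4m$, and write $\Lambda_k=\Lambda_k^\psi$. Then $\Lambda_k-\Lambda_{k-1}=\Lambda_k^{\tilde\psi}$, where $\tilde\psi=\psi-2^{-n}\psi(\cdot/2)$ has vanishing moments of orders $0,\dots,4m$. If $|\beta|<\sigma+2m$, Lemma \ref{layer}(a) shows that $\tr D^\beta=\lim_k\Lambda_kD^\beta$ is bounded from $\E^{2m}$ to $L_p(\R^{n-1})$.

\begin{proposition}\label{trace}
Let $|\beta|<2m$, $0<\theta<2m$ and $\theta\le\sigma+2m-|\beta|$. Then $\tr D^\beta\colon\M\to\B^\theta$ is uniformly bounded.
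\end{proposition}

\begin{proof}
Put $\tau=\theta+|\beta|-2m$, so that $\tau\le\sigma$ and $\tau<|\beta|$. Write $\tr D^\beta u=\sum_{k\ge k_\eta}g_k$ with $g_{k_\eta}=\Lambda_{k_\eta}D^\beta u$ and $g_k=\Lambda_k^{\tilde\psi}D^\beta u$ for $k>k_\eta$. Moving a spatial derivative onto the kernel costs a factor $2^k$.

For $k>k_\eta$, apply Lemma \ref{layer}(a) to $u(t)\in\E^{2m}$ with exponent $\tau+2m$, and to $\partial_tu(t)\in\E$ with exponent $\tau$. For $k=k_\eta$, note that $\partial^\beta\psi$ and its derivatives have vanishing moments of all orders below $|\beta|$. So the lemma applies with exponent $\tau$ to both $u(t)$ and $\partial_tu(t)$ in $\E$. We obtain the hypothesis of Lemma \ref{dec}(b) with
\[
\|(c_k(t))\|_{\ell_\rho}\lesssim\|u(t)\|_{\E^{2m}}+\|\partial_tu(t)\|_\E+\eta\|u(t)\|_\E .\qedhere
\]
\end{proof}

\subsection{Extension by zero}
In the next lemma $\dom$ is arbitrary, $v=v_\mu$ with $-1<\mu<q-1$, and $\nu=(1+\mu)/q$.

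\begin{lemma}\label{hardy}
Let $h\in\B^\theta$, $\kappa=\theta/2m$ and $H_\kappa(h)=\|t^{-\kappa}h\|_{L_q(J,v_\mu;L_p(\partial\dom))}$.
\begin{itemize}
\item[(a)] If $h=0$ for $t<0$, then $H_\kappa(h)\lesssim\|h\|_{\B^\theta}$.
\item[(b)] $\|1_{\R_+}h\|_{\B^\theta}\lesssim\|h\|_{\B^\theta}+H_\kappa(h)$.
\item[(c)] If $\kappa<\nu$, then $H_\kappa(h)\lesssim\|h\|_{\B^\theta}$.
\item[(d)] If $\kappa>\nu$, then the means of $h$ over $(2^{-i-1},2^{-i})$ converge to a value $h(0)$, and $\|h(0)\|_p\lesssim\|h\|_{\B^\theta}$. Moreover, $H_\kappa(h)<\infty$ if and only if $h(0)=0$, and then $H_\kappa(h)\lesssim\|h\|_{\B^\theta}$.
\end{itemize}
\end{lemma}

\begin{proof}
Only small $t$ matter in $H_\kappa$. Let $h^\sharp=\sup_k2^{k\theta}d_kh$, so that $\|h^\sharp\|_{L_q(v)}\lesssim\|h\|_{\B^\theta}$. For $0<t<\frac12$,
\begin{equation}\label{osc}
\frac1t\int_{-t}^{3t}\|h(t')-h(t)\|_p\,dt'\lesssim t^\kappa h^\sharp(t).
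\end{equation}
Restricting the integral to $t'<0$ gives (a).

Let $h_i$ be the mean of $h$ over $I_i=(2^{-i-1},2^{-i})$, $i\geq1$. By \eqref{osc},
\[
\|h(t)-h_i\|_p+\|h(t)-h_{i+1}\|_p\lesssim t^\kappa h^\sharp(t),\qquad t\in I_i .
\]
Hence $(2^{i(\kappa-\nu)}\|h_i-h_{i+1}\|_p)_i$ has $\ell_q$-norm at most $C\|h\|_{\B^\theta}$. Also, up to an error of this size, $H_\kappa(h)$ is comparable to $\|(2^{i(\kappa-\nu)}\|h_i\|_p)_i\|_{\ell_q}$. The discrete Hardy inequalities give (c) and (d).

For (b) we estimate \eqref{diff}. For $t>0$,
\[
d_k(1_{\R_+}h)(t)\le d_kh(t)+2\cdot1_{\{2^{-2mk}>t\}}\|h(t)\|_p .
\]
The last term contributes at most $C1_{\{t<1\}}t^{-\kappa}\|h(t)\|_p$. For $t<0$,
\[
\sum_k2^{k\theta}d_k(1_{\R_+}h)(t)\lesssim\int_0^1\frac{y^{-\kappa}\|h(y)\|_p}{\max\{|t|,y\}}\,dy .
\]
Hardy's inequalities apply to this integral because $-1<\mu<q-1$.
\end{proof}

\section{Poisson Operators}\label{S4}

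In this section $(A,B_1,\dots,B_m)$ is a model system and \eqref{range} holds.

\subsection{Mapping properties}
Let $k_j(x_1,\xi',\lambda)h$ be the solution in (LS) whose $j$-th datum is $h$ and whose other data are zero. By \cite[Proposition 6.2]{DHP03} and \cite[Section 4.2]{HL}, $k_j$ is smooth for $\operatorname{Re}\lambda>0$ and holomorphic in $\lambda$. With $\varrho=|\xi'|+|\lambda|^{1/2m}$ it satisfies
\begin{equation}\label{symb}
\|\partial_1^a\partial_{\xi'}^\alpha\partial_\lambda^bk_j(x_1,\xi',\lambda)\|\le C_{a,\alpha,b}\,\varrho^{\,a-m_j-|\alpha|-2mb}e^{-c\varrho x_1},\qquad\operatorname{Re}\lambda\ge1 .
\end{equation}
Define the Poisson operator by $K_jg(\cdot,x_1,\cdot)=k_j(x_1,D_{x'},\eta+iD_t)g$.

\begin{proposition}\label{pois}
$K_j\colon\B^{\theta_j}\to\M$ is causal and uniformly bounded. It satisfies $(\partial_t+\eta+A)K_jg=0$ and $\tr B_iK_jg=\delta_{ij}g$.
\end{proposition}

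\begin{proof}
For fixed $x_1>0$, $K_j$ is convolution with a Schwartz kernel. The symbol is bounded and holomorphic for $\operatorname{Re}\lambda\ge\eta$. By the Paley-Wiener theorem the kernel is supported in $t\ge0$, so $K_j$ is causal.

Put $u_k=K_j\Pi_kg$ for $k\ge k_\eta$. On the spectrum of $\Pi_k$ we have $\varrho\eqsim2^k$; this includes $k=k_\eta$. Multiply the symbol by a slightly larger cut-off and use \eqref{symb}. The resulting kernel of $\partial_t^bD^\alpha K_j$ is bounded by
\[
C2^{k(2mb+|\alpha|-m_j)}e^{-c'2^kx_1}\Phi_k(t)\,2^{k(n-1)}(1+2^k|x'|)^{-n}.
\]
Therefore
\[
\|\partial_t^bD^\alpha u_k(t,x_1,\cdot)\|_p\lesssim2^{k(2mb+|\alpha|-m_j)}e^{-c'2^kx_1}(\Phi_k*\|\Pi_kg\|_p)(t).
\]
Since $\eta\lesssim2^{2mk}$, Lemma \ref{layer}(b) shows that $u=\sum_ku_k$ satisfies
\[
\|u(t)\|_{\E^{2m}}+\|\partial_tu(t)\|_\E+\eta\|u(t)\|_\E\lesssim\big\|\big(2^{k\theta_j}(\Phi_k*\|\Pi_kg\|_p)(t)\big)_k\big\|_{\ell_\rho}.
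\]
Now \eqref{FS} and Lemma \ref{dec}(a) give the bound. The series converges in $\M$ because $\rho<\infty$. The two identities hold for each $\Pi_kg$, and hence for $g$.
\end{proof}

\subsection{Solution operators for model problems}
By (E), $\|e^{-tA(\xi)}\|\le Ce^{-ct|\xi|^{2m}}$. The kernel of $e^{-tA}$ is $G_t=t^{-n/2m}G_1(t^{-1/2m}\cdot)$ with $G_1$ a Schwartz function. On $\R^n$, the operator $(\partial_t+\eta+A)^{-1}$ is convolution with $1_{t>0}e^{-\eta t}G_t$.

\begin{proposition}\label{whole}
\begin{itemize}
\item[(a)] For the unweighted spaces on $\R^n$, $\partial_t+\eta+A\colon\M\to\D$ has a causal, uniformly bounded inverse. In cases (B) and (F) any $A_\infty$-weight is allowed.
\item[(b)] For the weighted spaces on $\R^n_+$, it has a causal, uniformly bounded right inverse $R$.
\end{itemize}
\end{proposition}

\begin{proof}
Once $u$ is estimated in $L_q(v;\E^{2m})$ and $\eta u$ in $\D$, the equation controls $\partial_tu$. Injectivity in (a) follows by Fourier transformation.

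\emph{Cases (B) and (F).} Let $u=(\partial_t+\eta+A)^{-1}f$. After localization to the spectrum of $S_i$, the operator $e^{-\eta t}e^{-tA}$ has a kernel bounded by $C_Me^{-c(\eta+2^{2mi})t}2^{in}(1+2^i|x|)^{-M}$ for every $M$. For $i=0$ this uses $\eta\ge1$. Thus
\[
\|S_iu(t,x)\|\lesssim\int_0^\infty e^{-c(\eta+2^{2mi})t'}f_i^*(t-t',x)\,dt' .
\]
Apply \eqref{FS} with the kernels $(\eta+2^{2mi})e^{-c(\eta+2^{2mi})|t|}$, and then (F3). In case (B), take $L_p(w)$-norms first. This proves (a). For (b), compose with Rychkov's extension and with restriction.

\emph{Case (W).} For $|\alpha|\le2m$ let $T_\alpha=\eta^{1-|\alpha|/2m}D^\alpha(\partial_t+\eta+A)^{-1}$. On $L_p(\R^n)$, the operator $A$ has domain $W^{2m}_p$ and is $R$-sectorial of angle less than $\pi/2$ \cite[Theorem 5.5, Corollary 5.6]{DHP03}. The weighted operator-valued Mikhlin theorem \cite[Theorem 3.5]{FHL} then bounds $T_\alpha$ on $L_q(\R,v;L_p(\R^n))$, independently of $\eta$. This gives (a).

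For $0<\eps\le1/\eta$, the kernel of $T_\alpha e^{-\eps A}$ is $1_{t>0}\,\eta^{1-|\alpha|/2m}e^{-\eta t}D^\alpha G_{t+\eps}$. It is bounded and integrable. Since $\eta^{1-|\alpha|/2m}e^{-\eta t}\lesssim(t+\eps)^{|\alpha|/2m-1}$, it satisfies the bounds in Lemma \ref{key} up to a constant independent of $\eps$ and $\eta$. By Fatou's lemma, the conclusion of Lemma \ref{key} holds for $T_\alpha$. For $f\in C_c^\infty(\R\times\overline{\R^n_+})$ put
\[
Rf=\big((\partial_t+\eta+A)^{-1}\Ex_0f\big)\big|_{\R\times\R^n_+}.
\]
For $|\beta|\le s$ we have $\eta^{1-|\alpha|/2m}D^{\alpha+\beta}Rf=T_\alpha\Ex_{\beta_1}D^\beta f$ on $\R\times\R^n_+$. Hence $\|Rf\|_{\M,\eta}\lesssim\|f\|_\D$. Extend $R$ by density; this preserves causality.
\end{proof}

Put $\Y=\D\times\prod_j\B^{\theta_j}$, with the norms $\|\cdot\|_{\theta_j,\eta}$ on the boundary factors. Put $L_\eta u=((\partial_t+\eta+\cA)u,\cB_1u,\dots,\cB_mu)$.

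\begin{proposition}\label{model}
For a model system and $\eta\ge1$, the operator $L_\eta\colon\M\to\Y$ has a causal, uniformly bounded inverse.
\end{proposition}

\begin{proof}
By Propositions \ref{trace}, \ref{pois} and \ref{whole},
\[
Q(f,g)=Rf+\sum_jK_j(g_j-\cB_jRf)
\]
is a causal, uniformly bounded right inverse. By density it remains to show that $y=u-QL_\eta u$ vanishes for $u\in C_c^\infty(\R\times\overline{\R^n_+})$.

The extension of $(\partial_t+\eta+A)u$ used in $R$ is of class $C^N$ in $x_1$, smooth in $(t,x')$, and rapidly decreasing. For Rychkov's operator this follows from (F1) with the weights $(1+|x|)^M$. Taking $N>2m$, we see that $y$ is of class $C^{2m}$ in $x_1\ge0$ with values in the Schwartz functions of $(t,x')$, and decays as $x_1\to\infty$. It satisfies $L_\eta y=0$. Take the Fourier transform in $(t,x')$; then (LS) gives $y=0$.
\end{proof}

\section{Parabolic Problems}\label{S5}

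\subsection{Some notation and assumptions}
Let $v=v_\mu$ with $-1<\mu<q-1$, and let $\E$ be as in (W), (B) or (F). We assume the following about the coefficients.
\begin{itemize}
\item[(SA)] Each $a_\alpha$ is measurable. In case (W), $a_\alpha(\cdot,t)$ is bounded in $W^s_\infty$, uniformly in $t$. In cases (B) and (F) it is bounded in $BUC^\varsigma$, with $\varsigma$ as in (F4).
\item[(SB)] For some $\vartheta_j\in(\theta_j,2m)$, each $b_{j,\beta}$ is bounded in $BUC^{\vartheta_j}(\partial\dom)$, uniformly in $t$. It is H\"older continuous of order $\vartheta_j/2m$ in $t$, uniformly in $x$.
\item[(SP)] The top order coefficients are continuous on $\overline\dom\times\overline J$ and $\partial\dom\times\overline J$, respectively, and (E) and (LS) hold at all points of these sets. The point $x=\infty$ is included in $\overline\dom$ or $\partial\dom$ if that set is unbounded.
\end{itemize}

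Let $\D(J)$, $\M(J)$ and $\B^\theta(J)$ be the spaces of Section \ref{S2} with $J$ in place of $\R$. Reflection at the endpoints, followed by a cut-off, extends them boundedly to $\R$; for $\B^\theta$ this is seen from \eqref{diff}. The boundary and initial data will lie in
\[
\B^{\theta_j}(J)=F^{\kappa_j}_{q,\rho}(J,v_\mu;L_p(\partial\dom))\cap L_q(J,v_\mu;B^{2m\kappa_j}_{p,\rho}(\partial\dom)),\qquad\I=B^{s+2m(1-\nu)}_{p,q,\gamma}.
\]
Let $\mathbf n$ be the inner unit normal. Fix $T_0\le T$ so small that $\partial\dom$ has a tubular neighbourhood of width $2T_0^{1/2m}$. Put
\[
\av_\eps w(x')=\frac1\eps\int_0^\eps w(x'+y\mathbf n(x'))\,dy,\qquad x'\in\partial\dom,
\]
\[
N_j(g_j,u_0)=\Big(\int_0^{T_0}\Big\|g_j(t)-\sum_{|\beta|\le m_j}b_{j,\beta}(\cdot,0)\av_{t^{1/2m}}D^\beta u_0\Big\|_p^q\frac{dt}t\Big)^{1/q}.
\]
Let $\I\B$ be the space of all $(g,u_0)\in\prod_j\B^{\theta_j}(J)\times\I$ such that
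\begin{equation}\label{comp}
\begin{cases}g_j(0)=\sum_{|\beta|\le m_j}b_{j,\beta}(\cdot,0)\tr D^\beta u_0&\text{if }\kappa_j>\nu,\\[2pt]N_j(g_j,u_0)<\infty&\text{if }\kappa_j=\nu .\end{cases}
\end{equation}
Its norm is the product norm plus $\sum_{\kappa_j=\nu}N_j(g_j,u_0)$. Lemma \ref{hardy} and the proof of Lemma \ref{init} show that these expressions are well defined.

\subsection{Statement of the main result}

\begin{theorem}\label{main}
Let $p,q\in(1,\infty)$, $\gamma>-1$ and $-1<\mu<q-1$. Let $\E$ be as in (W), (B) or (F), with
\[
m^*-2m<s-\frac{1+\gamma}p<m_* .
\]
Assume (SA), (SB) and (SP). Then
\[
\M(J)\to\D(J)\times\I\B,\qquad u\mapsto(\partial_tu+\cA u,\ \cB u,\ u(0)),
\]
is an isomorphism. In particular, \eqref{P} has a solution in $\M(J)$ if and only if $f\in\D(J)$ and $(g,u_0)\in\I\B$, and the solution is unique.
\end{theorem}

\begin{theorem}\label{sharp}
Consider any model system, and let $\E$ be as in (W), (B) or (F) with $\rho>1$.
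\begin{itemize}
\item[(a)] If $\sigma\le m^*-2m$, then $\cB$ has no continuous extension from $C_c^\infty(\overline{\R^n_+})$ to an operator from $\E^{2m}$ into the distributions on $\R^{n-1}$.
\item[(b)] If $\sigma\ge m_*$, then there is $f\in\D(J)$ for which \eqref{P} with $g=0$ and $u_0=0$ has no solution in $\M(J)$.
\end{itemize}
\end{theorem}

\subsection{The proof of Theorem \ref{main}}
Extend the coefficients to $t\in\R$ so that they are constant in $t$ for $t\le0$ and for $t\ge T$. The following proposition is deduced from Proposition \ref{model} in Appendix \ref{App}.

\begin{proposition}\label{line}
Under the assumptions of Theorem \ref{main}, and for any $v\in A_q(\R)$, the operator $L_\eta\colon\M\to\Y$ is bounded. There is $\eta_0$ such that for $\eta\ge\eta_0$ it has a causal, uniformly bounded inverse.
\end{proposition}

\begin{lemma}\label{init}
There is a bounded linear map $\I\to\M$, $u_0\mapsto U$, such that $U(0)=u_0$, $U(t)=0$ for $|t|\ge1$, and the following hold.
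\begin{itemize}
\item[(a)] If $\kappa_j>\nu$, then $\cB_jU(t)\to\sum_\beta b_{j,\beta}(\cdot,0)\tr D^\beta u_0$ in $L_p(\partial\dom)$ as $t\to0$.
\item[(b)] If $\kappa_j=\nu$, then $N_j(\cB_jU,u_0)\lesssim\|u_0\|_\I$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $u_0$ to $\R^n$ by (F1). Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put
\[
U(t)=\sum_i\chi(2^{2mi}t)S_iu_0 .
\]
With $c_i=2^{i(s+2m(1-\nu))}\|S_iu_0\|_{L_p(w_\gamma)}$ we have
\[
|t|^\nu\big(\|U(t)\|_{B^{s+2m}_{p,1,\gamma}}+\|U'(t)\|_{B^s_{p,1,\gamma}}\big)\lesssim\sum_{2^{2mi}|t|<1}(2^{2mi}|t|)^\nu c_i .
\]
The right side has norm at most $C\|(c_i)\|_{\ell_q}$ in $L_q(dt/|t|)$. Hence $\|U\|_\M\lesssim\|u_0\|_\I$. Clearly $U(0)=u_0$.

Let $|\beta|\le m_j$ and $w=D^\beta u_0$. Then $w$ lies in $B^{(1+\gamma)/p+2m(\kappa_j-\nu)}_{p,q}(\R^n,w_\gamma)$. If $\kappa_j>\nu$, the trace is continuous on this space, and $D^\beta U(t)\to w$ in it. This gives (a).

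Let $\kappa_j=\nu$ and $0<a<\min\{1,(1+\gamma)/p\}$. By (F2), $w\in B^a_{p,q}(\R^n,w_{ap-1})$. In particular $w\in L_{p,ap-1}$, and the sequence
\[
\tilde c_i=2^{ia}\|S_iw\|_{L_{p,ap-1}}+2^{i(a-1)}\|\nabla S_iw\|_{L_{p,ap-1}}
\]
has $\ell_q$-norm at most $C\|u_0\|_\I$. H\"older's inequality along the normal segments gives
\begin{equation}\label{avg}
\|\av_\eps h\|_p\lesssim\eps^{-a}\|h\|_{L_{p,ap-1}},\qquad\|\tr h-\av_\eps h\|_p\lesssim\eps^{1-a}\|\nabla h\|_{L_{p,ap-1}},
\end{equation}
the second estimate for smooth $h$. With $\eps=t^{1/2m}$ and $\chi_i=\chi(2^{2mi}t)$,
\[
\tr D^\beta U(t)-\av_\eps w=\sum_i\chi_i(\tr-\av_\eps)S_iw-\sum_i(1-\chi_i)\av_\eps S_iw .
\]
By \eqref{avg} its norm is at most $C\sum_i\tilde c_i\min\{(2^i\eps)^{1-a},(2^i\eps)^{-a}\}$. This has norm at most $C\|(\tilde c_i)\|_{\ell_q}$ in $L_q(dt/t)$. Finally, take $a<\vartheta_j$. Then (SB) and \eqref{avg} give
\[
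\|(b_{j,\beta}(\cdot,t)-b_{j,\beta}(\cdot,0))\av_\eps w\|_p\lesssim\eps^{\vartheta_j-a}\|u_0\|_\I ,
\]
which also lies in $L_q((0,T_0),dt/t)$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g_j\in\B^{\theta_j}(J)$ and $u_0\in\I$. Extend $g_j$ to $\R$ with bounded support in time, and put $h_j=g_j-\cB_jU\in\B^{\theta_j}$. If $\kappa_j=\nu$, then $t^{-\kappa_jq}v_\mu(t)=1/t$. So Lemma \ref{hardy}(c),(d) and Lemma \ref{init} show that \eqref{comp} holds if and only if $H_{\kappa_j}(h_j)<\infty$ for all $j$. They also show that in this case
\begin{equation}\label{normIB}
\|(g,u_0)\|_{\I\B}\eqsim\|u_0\|_\I+\sum_j\big(\|g_j\|_{\B^{\theta_j}(J)}+H_{\kappa_j}(h_j)\big).
\end{equation}

\emph{Boundedness.} Let $u\in\M(J)$. The trace method of real interpolation and \eqref{interp} give $u_0=u(0)\in\I$. By Proposition \ref{line}, $\partial_tu+\cA u\in\D(J)$ and $g_j=\cB_ju\in\B^{\theta_j}(J)$. Since $(u-U)(0)=0$, the function $u-U$ has an extension in $\M$ that vanishes for $t<0$. Lemma \ref{hardy}(a) gives $H_{\kappa_j}(h_j)\lesssim\|u\|_{\M(J)}$. Now use \eqref{normIB}.

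\emph{Existence.} Let $f\in\D(J)$ and $(g,u_0)\in\I\B$. By Lemma \ref{hardy}(b),
\[
F=e^{-\eta_0t}\big(1_J(f-\partial_tU-\cA U),\ 1_{\R_+}h_1,\dots,1_{\R_+}h_m\big)
\]
belongs to $\Y$. By causality, $y=L_{\eta_0}^{-1}F$ vanishes for $t<0$, so $y(0)=0$. Then $u=U+e^{\eta_0t}y$ solves \eqref{P} on $J$.

\emph{Uniqueness.} Let $u\in\M(J)$ solve \eqref{P} with zero data. Extend $e^{-\eta_0t}u$ to $y\in\M$ with $y=0$ for $t<0$. Then $L_{\eta_0}y$ vanishes for $t<T$. By causality, so does $y$.
\end{proof}

\subsection{The proof of Theorem \ref{sharp}}
By (LS) with $\xi'=0$, the coefficient $b$ of $D_1^{m_j}$ in $B_j$ is not zero. Choose $e\in X$ with $be\ne0$, a nonzero $\omega\in C_c^\infty(\R^{n-1})$, and $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. Put
\[
f_K=\frac1K\sum_{k=1}^Kx_1^{m_j}\chi(2^kx_1)\omega(x')e .
\]
Then $\cB_jf_K=(-i)^{m_j}m_j!\,\omega\,be$ is nonzero and independent of $K$. Lemma \ref{layer}(b), with $a_k=C2^{-km_j}/K$ for $k\le K$, gives
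\begin{equation}\label{null}
\|f_K\|_{\E^l}\lesssim K^{1/\rho-1}\to0\qquad\text{if }\sigma+l\le m_j .
\end{equation}
Taking $l=2m$ and $m_j=m^*$ proves (a).

For (b), let $m_j=m_*\le\sigma$, and suppose that every $f\in\D(J)$ admits a solution. By the open mapping theorem we can choose it with $\|u\|_{\M(J)}\lesssim\|f\|_{\D(J)}$. Take $f_0\in C_c^\infty(\overline{\R^n_+})$, a real $\zeta\in C_c^\infty(J)$ with $\int\zeta^2=1$, and $\lambda=2^{2mk}$. Let $u$ be such a solution for $f=\zeta(t)e^{i\lambda t}f_0$. Put
\[
u_1=\lambda^{-1}\int\zeta e^{-i\lambda t}\partial_tu\,dt,\qquad u_2=\lambda\int\zeta e^{-i\lambda t}u\,dt .
\]
Then $f_0=\lambda u_1+\lambda^{-1}Au_2$. Integration by parts in $t$ gives $\cB_ju_1=0$ and $\|u_1\|_{\E^{2m}}+\|u_2\|_\E\lesssim\|f_0\|_\E$.

Let $\tau=\min\{\sigma,m_j+1\}$. Since $\cB_ju_1=0$, we have $\Lambda_kB_ju_1=-\sum_{i>k}\Lambda_i^{\tilde\psi}B_ju_1$. Lemma \ref{layer}(a) gives
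\[
\|\Lambda_kB_ju_1\|_p\lesssim2^{k(m_j-\tau-2m)}\|u_1\|_{\E^{2m}} .
\]
In $\Lambda_kB_jAu_2$, move all $2m+m_j$ derivatives onto $\psi$. Since $2m+m_j>\tau$, the same lemma gives
\[
\|\Lambda_kB_jAu_2\|_p\lesssim2^{k(m_j-\tau+2m)}\|u_2\|_\E .
\]
Hence $\|\Lambda_kB_jf_0\|_p\lesssim2^{k(m_j-\tau)}\|f_0\|_\E$. Let $k\to\infty$. If $\sigma>m_j$, we get $\cB_jf_0=0$ for all $f_0$, which is false. If $\sigma=m_j$, we get $\|\cB_jf_0\|_p\lesssim\|f_0\|_\E$, which contradicts \eqref{null} with $l=0$. \qed

\section{Elliptic Problems}\label{S6}

Let the coefficients be independent of $t$. Let $A_B$ be the realization of $\cA$ in $\E$ with domain $\{u\in\E^{2m}:\cB u=0\}$.

\begin{theorem}\label{Hinf}
Let $\dom$ be bounded, and let the assumptions of Theorem \ref{main} hold with $\E=W^s_{p,\gamma}$. Suppose that $X$ is finite-dimensional or that the top order coefficients of $\cA$ are H\"older continuous. Then for every $\phi'\in(\phi,\pi/2)$ there is $\omega>0$ such that $\omega+A_B$ has a bounded $H^\infty(\Sigma_{\phi'})$-calculus on $W^s_{p,\gamma}$.
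\end{theorem}

For $s=0$ this covers $L_{p,\gamma}$ for all $-1<\gamma<(2m-m^*)p-1$. The proof transfers the calculus from an unweighted operator that does not involve the $\cB_j$.

\begin{proof}
\emph{Step 1: the resolvent.} Apply Proposition \ref{line} with $v=1$ to $e^{i\xi_0t}\chi(t/K)u$, where $u\in D(A_B)$ and $0\ne\chi\in C_c^\infty(\R)$. Letting $K\to\infty$ gives
\[
\|u\|_{\E^{2m}}+|z|\|u\|_\E\lesssim\|(z+A_B)u\|_\E,\qquad z=\eta+i\xi_0,\quad\eta\ge\eta_0 .
\]
Since $\partial_t+\eta+A_B$ is invertible on the line, $z+A_B$ is invertible by \cite[Lemma 2.1]{HL}. Fix $\phi_1\in(\phi,\phi')$. The same argument applies to $e^{\pm i(\pi/2-\phi_1)}\cA$. Hence, for large $\omega$, the resolvent $R(\lambda)=(\lambda+\omega+A_B)^{-1}$ exists on $\overline\Sigma_{\pi-\phi_1}$. By \eqref{interp},
\begin{equation}\label{res}
\|R(\lambda)f\|_{W^{s+l}_{p,\gamma'}}\lesssim|\lambda|^{l/2m-1}\|f\|_{W^s_{p,\gamma'}},\qquad0\le l\le2m .
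\end{equation}
This holds for $\gamma'=\gamma$, and also for $\gamma'=\gamma\pm\eps$ with $\eps$ small, because the assumptions are open in $\gamma$. The resolvents are consistent since the spaces are nested. As $\E$ is reflexive, $A_B$ is densely defined.

\emph{Step 2: an auxiliary operator.} Let $\cA_\#$ be the principal part of $\cA$. Extend it to $\R^n$ as $\zeta(x)\cA_\#(\pi(x),D)+(1-\zeta(x))(-\Delta)^m$. Here $\pi$ is the nearest point map onto $\overline\dom$, and $0\le\zeta\le1$ is a cut-off equal to $1$ on $\overline\dom$ and supported close to it. Condition (E) is preserved because $\Sigma_\phi$ is convex.

If $\dim X<\infty$, let $A_0$ be the realization of this operator in $L_p(\R^n)$. Otherwise let $A_0$ be its Dirichlet realization in $L_p$ of a large ball. We use two known theorems. Parameter-elliptic finite systems on $\R^n$ with bounded, uniformly continuous top order coefficients have a bounded $H^\infty$-calculus on $L_p$ after a shift \cite{DS}. So do UMD-valued systems satisfying (E) and (LS) on smooth bounded domains, if the top order coefficients are H\"older continuous and the boundary coefficients are smooth \cite{DDHPV}. Thus, for large $\omega$, the operator $\omega+A_0$ has a bounded $H^\infty(\Sigma_{\phi'})$-calculus. Its domain lies in $W^{2m}_p$, and $R_0(\lambda)=(\lambda+\omega+A_0)^{-1}$ satisfies the unweighted form of \eqref{res} with $s=0$.

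\emph{Step 3: comparison on a layer.} Let $\dom_i=\{x\in\dom:2^{-i-1}<\operatorname{dist}(x,\partial\dom)\le2^{-i}\}$. Choose $\zeta_i\in C_c^\infty(\dom)$ equal to $1$ on $\dom_i$ and supported in $\dom_{i-1}\cup\dom_i\cup\dom_{i+1}$, with $|D^\beta\zeta_i|\lesssim2^{i|\beta|}$. Let $\gamma'=\gamma\pm\eps$, $\|f\|_{W^s_{p,\gamma'}}=1$ and $|\alpha|\le s$. Put $g=\zeta_iD^\alpha f$, so that $\|g\|_{L_p}\lesssim2^{i\gamma'/p}$. Fix $0<\delta<\min\{1,1+\gamma'\}/p$ and put $z=2^{-i}|\lambda|^{1/2m}$. We claim that
\begin{equation}\label{cmp}
\|D^\alpha R(\lambda)f-R_0(\lambda)g\|_{L_p(\dom_i)}\lesssim2^{i\gamma'/p}|\lambda|^{-1}\min\{z^\delta,z^{-1}\}.
\end{equation}

Let $z\le1$. By (F1), (F2) and Corollary \ref{sand}(a),
\[
\|h\|_{L_{p,\gamma'-\delta p}}\lesssim\|h\|_{B^\delta_{p,1,\gamma'}}\lesssim\|h\|_{L_{p,\gamma'}}^{1-\delta}\|h\|_{W^1_{p,\gamma'}}^\delta .
\]
Apply this to $h=D^\alpha R(\lambda)f$ and use \eqref{res}. Apply it also, with $0$ in place of $\gamma'$, to $h=R_0(\lambda)g|_\dom$. Each of the two terms in \eqref{cmp} then has the required bound.

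Let $z\ge1$ and $u=R(\lambda)f$. The function $\zeta_iD^\alpha u$ has compact support in $\dom$, so it lies in $D(A_0)$. We have
\[
(\lambda+\omega+A_0)\zeta_iD^\alpha u=g+e,\qquad e=\cA_\#(\zeta_iD^\alpha u)-\zeta_iD^\alpha\cA u .
\]
The derivatives of order $|\alpha|+2m$ cancel in $e$. Each remaining term contains, for some $0\le l<2m$, a derivative of $u$ of order at most $s+l$ and a coefficient of size $O(2^{i(2m-l)})$. By \eqref{res},
\[
\|e\|_{L_p}\lesssim2^{i\gamma'/p}\sum_{l<2m}z^{l-2m}\lesssim2^{i\gamma'/p}z^{-1}.
\]
Since $\zeta_iD^\alpha u-R_0(\lambda)g=R_0(\lambda)e$, the claim follows.

\emph{Step 4: summation.} Let $\varphi$ be holomorphic on $\Sigma_{\phi'}$, with $|\varphi|\le1$ and polynomial decay at $0$ and $\infty$. Insert \eqref{cmp} in the Dunford integrals over $\partial\Sigma_{\phi_1}$ and use the calculus of $\omega+A_0$. This gives
\[
\sup_i2^{-i\gamma'/p}\|D^\alpha\varphi(\omega+A_B)f\|_{L_p(\dom_i)}\lesssim\|f\|_{W^s_{p,\gamma'}},\qquad\gamma'=\gamma\pm\eps .
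\]
Apply $(\cdot,\cdot)_{1/2,p}$. The two weighted $\ell_\infty$-spaces on the left interpolate to $\ell_p$ with weight $2^{-i\gamma/p}$, which gives the norm of $L_{p,\gamma}$. On the right use Corollary \ref{sand}(b). We obtain $\|\varphi(\omega+A_B)f\|_{W^s_{p,\gamma}}\lesssim\|f\|_{W^s_{p,\gamma}}$.
\end{proof}

\appendix
\section{Localization and Perturbation}\label{App}

We prove Proposition \ref{line} by the classical method of freezing coefficients with a large parameter. Here $o(1)$ refers to $\eta\to\infty$.

\emph{Step 1: perturbations.} Let $P=(\sum a_\alpha D^\alpha,(\sum b_{j,\beta}\tr D^\beta)_j)$ be a system on $\R^n_+$ satisfying (SA) and (SB), with top order coefficients bounded by $\eps$. We claim that
\begin{equation}\label{pert}
\|P\|_{\M\to\Y}\le C\eps+o(1),
\end{equation}
with $C$ independent of $P$. For the interior part this follows from (F4). Indeed, \eqref{interp} gives $\|u\|_{L_q(v;\E^l)}\lesssim\eta^{l/2m-1}\|u\|_{\M,\eta}$ for $0\le l<2m$. The same argument applies on $\R^n$.

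For $b$ as in (SB) we have
\[
d_k(bg)\le\|b\|_\infty d_kg+C_b2^{-k\vartheta_j}\|g\|_p .
\]
Together with the unweighted form of (F4) on $\R^{n-1}$ and \eqref{gain}, this gives
\[
\|bg\|_{\theta_j,\eta}\le(C\|b\|_\infty+o(1))\|g\|_{\theta_j,\eta}.
\]
For $|\beta|=m_j$, apply Proposition \ref{trace} with $\theta=\theta_j$. For $|\beta|<m_j$, apply it with some $\theta\in(\theta_j,\min\{2m,\theta_j+1\})$; by \eqref{gain}, $\tr D^\beta\colon\M\to\B^{\theta_j}$ has norm $o(1)$. This proves \eqref{pert}. Using a partition of unity, we also see that $L_\eta$ is bounded on $\dom$.

\emph{Step 2: local inverses.} Let $\mathscr K=\overline\dom\times[-\infty,\infty]$, with $\infty$ added to $\overline\dom$ as in (SP). This set is compact, and the top order coefficients are continuous on it. Cut-off functions are taken smooth with bounded derivatives. Fix $z=(x_0,t_0)\in\mathscr K$.

If $x_0\in\partial\dom$, flatten the boundary near $x_0$ by a smooth map whose differential at $x_0$ is a rotation, and use $\R^n_+$ as model domain. If $\dom=\R^n_+$ and $x_0=\infty$, use $\R^n_+$ itself. In all other cases use the unweighted spaces on $\R^n$, with no boundary operators. At $x_0=\infty$ in an exterior domain, first conjugate by $(1+|x|^2)^{\gamma/2p}$. This is an isomorphism of the weighted onto the unweighted spaces near infinity \cite[Section 4.2]{ET}, and it changes only lower order terms. These operations preserve (SA) and (SB).

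Let $L^0$ be $L_\eta$ with its coefficients frozen at $z$ and its lower order terms removed, keeping $\partial_t+\eta$. By Proposition \ref{model} or \ref{whole}(a), $L^0$ has a causal inverse, uniformly bounded by some $C_z$. Put
\[
L^z=L^0+\chi(L_\eta-L^0),
\]
where $0\le\chi\le1$ is a cut-off equal to $1$ on a neighbourhood $V_z$ of $z$. If the support of $\chi$ is small enough, \eqref{pert} gives $\|L^z-L^0\|\le1/(2C_z)$ for large $\eta$. A Neumann series shows that $L^z$ has a causal inverse with norm at most $2C_z$.

\emph{Step 3: patching.} Cover $\mathscr K$ by finitely many $V_{z_i}$. Choose a subordinate partition of unity $(\varphi_i)$, and cut-offs $\tilde\varphi_i$ supported in $V_{z_i}$ with $\tilde\varphi_i=1$ on $\operatorname{supp}\varphi_i$. Suppressing the changes of coordinates, put
\[
Q=\sum_i\tilde\varphi_i(L^{z_i})^{-1}\varphi_i .
\]
This operator is causal and uniformly bounded. Since $L_\eta=L^{z_i}$ on $V_{z_i}$,
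\[
L_\eta Q=I+\sum_i[L^{z_i},\tilde\varphi_i](L^{z_i})^{-1}\varphi_i,\qquad QL_\eta=I-\sum_i\tilde\varphi_i(L^{z_i})^{-1}[L_\eta,\varphi_i].
\]
The commutators are systems without top order terms, so they have norm $o(1)$ by \eqref{pert}. For large $\eta$, both $L_\eta Q$ and $QL_\eta$ are therefore invertible by Neumann series. Hence $L_\eta$ is invertible, and $L_\eta^{-1}=Q(L_\eta Q)^{-1}$ is causal and uniformly bounded. \qed

\end{document}
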